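\documentclass{article}

\usepackage[top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}{\mathsf{b}}
\newcommand{\dr}{\mathsf{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\begin{document}

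\title{On the maximal correlation of L\'evy bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Chen computed the maximal correlation between the coordinates of a planar L\'evy process and asked for an analogue for L\'evy bridges. We prove a formula for processes with exchangeable increments that contains their theorem and covers L\'evy bridges in every dimension. For the planar isotropic $\alpha$-stable bridge, we show that the maximal correlation is exactly $\Gamma(\frac12+\frac\alpha4)^2/(\sqrt\pi\,\Gamma(\frac12+\frac\alpha2))$ for all endpoints in a neighbourhood of the origin. This is the value for the unconditioned process. The coefficient is less than $1$ at every endpoint, but it tends to $1$ along every ray off the axes. The same results hold in higher dimensions. In contrast, adding arbitrarily small atoms to the spectral measure can make the coefficient equal to $1$ at every endpoint.
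\end{abstract}

\section{Introduction}
Gebelein's maximal correlation coefficient \cite{Geb} of two random elements $X$ and $Y$ is
\[
R(X,Y)=\sup\frac{\Cov(F,G)}{\sqrt{\Var(F)\Var(G)}},
\]
where $F$ and $G$ range over the non-constant square-integrable functions of $X$ and of $Y$ respectively, and $\sup\emptyset=0$. Exact values are rare. For jointly Gaussian families, linear functions suffice \cite{Lan,KR}. Thus, if $(X,Y)\in\RR^{d_1}\times\RR^{d_2}$ is Gaussian with covariance matrix $\Sigma$, then $R(X,Y)$ is the largest canonical correlation, which we denote by $\rho(\Sigma)$. Other classical results concern independent pairs \cite{CF,Wit} and partial sums of i.i.d.\ variables \cite{DKS,BDK,Yu}.

Chang and Chen \cite[Theorem~1.2]{CC} proved that the two coordinates of a planar L\'evy process with Gaussian covariance $\Sigma$ and L\'evy measure $\nu$ satisfy
\begin{equation}\label{eq:CC}
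R((X_t)_{t\ge0},(Y_t)_{t\ge0})=\max(\rho(\Sigma),\Op(\nu)).
\end{equation}
Here $\Op(\nu)$ is the least $s\ge0$ such that
\begin{equation}\label{eq:Op}
\int\varphi\psi\,\dd\nu\le s\,\|\varphi\|_{L^2(\nu)}\|\psi\|_{L^2(\nu)}
\end{equation}
for all square-integrable $\varphi=\varphi(x)$ and $\psi=\psi(y)$ vanishing at $0$. They also evaluated $\Op(\nu)$ for stable processes \cite[Theorem~1.3]{CC}. Their paper ends with two problems. The second, on minima, is treated in \cite{CC2}. The first asks for the maximal correlation between the coordinates of a L\'evy bridge, and we know of no earlier work on it. The proof of \eqref{eq:CC} uses a martingale representation in the filtration of each coordinate. It does not carry over, because after conditioning the jump rates of one coordinate depend on the position of the other.

We give a general formula for bridges, and then study stable bridges in detail. Throughout, $Z=(X,Y)$ takes values in $\RR^{d_1}\times\RR^{d_2}$, where $d_1,d_2\ge1$, and $d=d_1+d_2$.

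\subsection{Processes with exchangeable increments and L\'evy bridges}
Consider a process of the form
\begin{equation}\label{eq:EI}
Z_t=tZ_1+B_t+\sum_{j\ge1}w_j(1_{U_j\le t}-t),\qquad 0\le t\le1.
\end{equation}
Here $B=(B^X,B^Y)$ is a Brownian bridge with covariance $t(1-t)\Sigma$ at time $t$, the $U_j$ are i.i.d.\ uniform on $[0,1]$, and the random vectors $w_j=(x_j,y_j)$ satisfy $\sum_j|w_j|^2<\infty$. The three objects $(Z_1,(w_j)_j)$, $B$ and $(U_j)_j$ are independent. By Kallenberg's theorem \cite{Kal73}, \cite[Chapter~3]{Kal05}, every c\`adl\`ag process that starts at $0$, is continuous in probability and has exchangeable increments is of this form, possibly with a random $\Sigma$. We take $\Sigma$ to be deterministic, as it is for L\'evy processes and their bridges.

Record the jumps without their times by setting
\[
\xi=\sum_{w_j\ne0}\delta_{w_j},\qquad \xi^X=\sum_{x_j\ne0}\delta_{x_j},\qquad \xi^Y=\sum_{y_j\ne0}\delta_{y_j}.
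\]
Let $\Theta^X=(X_1,\xi^X)$ and $\Theta^Y=(Y_1,\xi^Y)$, and define the Campbell measure
\[
\cC=E\sum_{w_j\ne0}\delta_{((x_j,\Theta^X),(y_j,\Theta^Y))}.
\]
We define $\Op(\cC)$ as in \eqref{eq:Op}, using functions $\varphi(x,\Theta^X)$ and $\psi(y,\Theta^Y)$ with $\varphi(0,\cdot)=\psi(0,\cdot)=0$.

\begin{theorem}\label{thm:EI}
For the process \eqref{eq:EI},
\[
R((X_t)_{t\le1},(Y_t)_{t\le1})=\max\big(\rho(\Sigma),\,R(\Theta^X,\Theta^Y),\,\Op(\cC)\big).
\]
\end{theorem}

For a L\'evy process the right-hand side reduces to that of \eqref{eq:CC}, in every dimension; see Remark~\ref{rem:free}. Now let $P^z$ be the law of a L\'evy process on $[0,1]$ conditioned on $Z_1=z$. Write $R(z)$ for the maximal correlation between the paths $X$ and $Y$ under $P^z$, and $Q_z$ for the law of $\xi$ under $P^z$.

\begin{corollary}\label{cor:bridge}
For every L\'evy process, Theorem~\ref{thm:EI} applies under $P^z$, with the same $\Sigma$, for almost every $z$ with respect to the law of $Z_1$. Suppose moreover that $Z_t$ has a bounded continuous density $q_t$ for each $t>0$, and let $q=q_1$. Then for every $z$ with $q(z)>0$,
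\[
R(z)=\max\big(\rho(\Sigma),\,R_{Q_z}(\xi^X,\xi^Y),\,\Op(\cC_z)\big),\qquad
\cC_z(\dd w,\dd\xi)=\nu(\dd w)\,q(z-w)\,Q_{z-w}(\dd\xi),
\]
where the test functions for $\Op(\cC_z)$ are $\varphi(x,\xi^X)$ and $\psi(y,\xi^Y)$, with $w=(x,y)$.
\end{corollary}

None of the three terms can be omitted; see Subsection~\ref{sub:examples}.

\subsection{Stable bridges}
The last two terms in Corollary~\ref{cor:bridge} are variational quantities on an infinite-dimensional space. Our main result gives a closed form for isotropic stable bridges. For $0<\alpha<2$, put
\[
c_\alpha(n)=\frac{\Gamma(\frac n2+\frac\alpha4)^2}{\Gamma(\frac n2)\,\Gamma(\frac n2+\frac\alpha2)},\qquad
R_*=\sqrt{c_\alpha(d_1)\,c_\alpha(d_2)}.
\]

\begin{theorem}\label{thm:stable}
Let $0<\alpha<2$ and let $Z$ be the isotropic $\alpha$-stable process, normalized by $E[e^{iu\cdot Z_t}]=\exp(-t(|u|^2/2)^{\alpha/2})$.
\begin{enumerate}
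\item[(i)] For every $z\in\RR^d$, we have $R_*\le R(z)<1$.
\item[(ii)] There exists $r_0=r_0(\alpha,d_1,d_2)>0$ such that $R(z)=R_*$ whenever $|z|\le r_0$.
\item[(iii)] If $z=(x,y)$ with $x\ne0$ and $y\ne0$, then $R(\lambda z)\to1$ as $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

In the plane, $R_*$ is the value that \cite[Theorem~1.3]{CC} gives for the unconditioned process. For the Cauchy process it is $\Gamma(3/4)^2/\sqrt\pi\approx0.847$. By scaling, the bridge of duration $T$ from $0$ to $z$ has coefficient $R(T^{-1/\alpha}z)$. Hence, for \emph{every} endpoint, the coefficient equals $R_*$ as soon as $T\ge(|z|/r_0)^\alpha$. By (ii) and (iii), it is not an analytic function of $T$ when $x,y\neq0$.

One might expect that every symmetric stable bridge from $0$ to $0$ keeps the value \eqref{eq:CC}. This is false.

\begin{theorem}\label{thm:atom}
Let $Z$ be a symmetric $\alpha$-stable process in $\RR\times\RR$ with $0<\alpha<2$. Suppose that its spectral measure is the sum of a non-zero measure with a bounded density and two atoms of equal positive mass at $\pm(1,1)/\sqrt2$. Then $R(z)=1$ for every $z$ with $q(z)>0$.
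\end{theorem}

By \cite[Theorem~1.3]{CC}, the unconditioned value in Theorem~\ref{thm:atom} is arbitrarily close to $0$ when the atoms are small and the density is concentrated near the four axis directions. It is arbitrarily close to $R_*$ when the atoms are small and the density is constant.

\medskip
\emph{Organization of the paper}: Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:EI} contains the proofs of Theorem~\ref{thm:EI} and Corollary~\ref{cor:bridge}, followed by examples. Theorems~\ref{thm:stable} and~\ref{thm:atom} are proved in Section~\ref{sec:stable}, apart from an estimate on incomplete gamma functions, which is proved in the appendix. Section~\ref{sec:open} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic properties}
The coefficient $R(X,V)$ is the norm of $F\mapsto E[F|V]$ on the centred square-integrable functions of $X$ \cite{Ren}. So, for $0<c<1$, we have $R(X,V)^2\le c$ as soon as
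\begin{equation}\label{eq:criterion}
\Var(E[F|V])\le\frac c{1-c}\,E[\Var(F|V)]
\end{equation}
for a dense set of square-integrable functions $F$ of $X$. If $X$ and $Y$ are conditionally independent given $V$, then by \cite[Lemma~2.1]{Yu},
\begin{equation}\label{eq:submult}
R(X,Y)\le R(X,V)R(V,Y).
\end{equation}

\subsection{Poisson processes}
Let $\eta=\sum_i\delta_{e_i}$ be a Poisson process with intensity $m$, and put $D_ef(\eta)=f(\eta+\delta_e)-f(\eta)$. The following facts can be found in \cite[Chapters~4 and~18]{LP}. The Mecke formula states that
\[
E\sum_i\Phi(e_i,\eta)=E\int\Phi(e,\eta+\delta_e)\,m(\dd e)\qquad\text{for }\Phi\ge0,
\]
and similarly for tuples of distinct points. For $\psi\in L^2(m)$, let $I(\psi)=\int\psi\,\dd(\eta-m)$. If $f\in L^2$ has chaos components $f_n$, then $f_1=I(E[D_\cdot f])$ and $\int E[(D_ef)^2]\,m(\dd e)=\sum_nnE[f_n^2]$. Since $n/2\ge1$ for $n\ge2$, it follows that, when this sum is finite,
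\begin{equation}\label{eq:poisson}
\Var(f)+\frac12\int\Var(D_ef)\,m(\dd e)\le\int E[(D_ef)^2]\,m(\dd e).
\end{equation}

\subsection{L\'evy bridges}
Under the density assumption of Corollary~\ref{cor:bridge}, and for $q(z)>0$, the bridge $P^z$ is the usual one (see, e.g., \cite{CU}). On the paths up to time $t<1$, it has density $q_{1-t}(z-Z_t)/q(z)$ with respect to the law of the L\'evy process. It is continuous in probability and has exchangeable increments. So it has the form \eqref{eq:EI}, and $\Sigma$ is unchanged by absolute continuity on $[0,1/2]$.

For $\Phi\ge0$, with the sum taken over tuples of distinct non-zero jumps,
\begin{equation}\label{eq:bridgemecke}
E^z\sum_{j_1,\dots,j_n}\Phi(w_{j_1},\dots,w_{j_n},\xi)
=\int E^{z-w_1-\dots-w_n}\Big[\Phi\Big(w_1,\dots,w_n,\xi+\sum_{i}\delta_{w_i}\Big)\Big]\,\dd M_n,
\end{equation}
where
\[
M_n(\dd w_1,\dots,\dd w_n)=\frac{q(z-w_1-\dots-w_n)}{q(z)}\,\nu(\dd w_1)\cdots\nu(\dd w_n).
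\]
To see this, mark the jumps by their times, restrict the $n$ chosen jumps to $[0,t_0]$, and let $\Phi$ depend only on the jumps up to a time $t\in[t_0,1)$. The corresponding identity is the Mecke formula, because adding the $n$ jumps turns $q_{1-t}(z-Z_t)$ into $q_{1-t}(z-\sum_iw_i-Z_t)$. A monotone class argument removes the restriction on $\Phi$, and then we let $t_0\uparrow1$.

\section{Processes with exchangeable increments}\label{sec:EI}

\subsection{Proof of Theorem~\ref{thm:EI}}
We begin with the lower bound. The path $X$ determines $\Theta^X$ and the pairs $(U_j,x_j)$ with $x_j\ne0$, up to labelling. Hence it also determines $B^X$. The same holds for $Y$. Therefore $R(X,Y)$ is at least $R(\Theta^X,\Theta^Y)$ and at least $R(B^X,B^Y)$. The Karhunen--Lo\`eve expansion identifies $B$ with a sequence of independent $N(0,\Sigma)$ vectors, so $R(B^X,B^Y)=\rho(\Sigma)$ by \cite{KR}.

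Let $h_1,h_2,\dots$ be orthonormal functions of mean zero in $L^2[0,1]$. For $\varphi$ and $\psi$ as in the definition of $\Op(\cC)$, set
\[
F=\sum_j\varphi(x_j,\Theta^X)h_1(U_j),\qquad G=\sum_j\psi(y_j,\Theta^Y)h_1(U_j).
\]
These are centred functions of $X$ and of $Y$, with $E[F^2]=\int\varphi^2\,\dd\cC$, $E[G^2]=\int\psi^2\,\dd\cC$ and $E[FG]=\int\varphi\psi\,\dd\cC$. Thus $R(X,Y)\ge\Op(\cC)$.

For the upper bound we use the Hoeffding (ANOVA) decomposition, as is done for random subvectors in \cite{MB} and \cite[Theorem~1.5]{CC}. Let $F$ and $G$ be square-integrable functions of $X$ and of $Y$, and let $\cG=\sigma(Z_1,(w_j)_j)$. Conditionally on $\cG$ and $B$, decompose $F=\sum_JF_J$ with respect to the independent variables $U_j$. Here $J$ runs over the finite sets of indices. Then
\[
F=E[F|\cG]+(F_\emptyset-E[F|\cG])+(F-F_\emptyset),
\]
and likewise for $G$. Terms in different positions of these two sums are orthogonal. By the Cauchy--Schwarz inequality, it suffices to bound the correlation in each position.

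The conditional law of $X$ given $\cG$ depends only on $\Theta^X$. So the first correlation is at most $R(\Theta^X,\Theta^Y)$. Given $\cG$, the second terms are centred functions of $B^X$ and of $B^Y$. So the second correlation is at most $\rho(\Sigma)$. For the third, define $\varphi_j,\psi_j\ge0$ by
\[
\varphi_j^2=\sum_{J\ni j}\frac{E[F_J^2|\cG]}{|J|},\qquad \psi_j^2=\sum_{J\ni j}\frac{E[G_J^2|\cG]}{|J|}.
\]
The quantity $\varphi_j$ is a measurable function of $X_1$ and $(x_i)_i$, and it vanishes if $x_j=0$. Since the $U_i$ are i.i.d., it is unaffected by relabelling the sequence (keeping track of the $j$-th term) and by deleting zero terms. Evaluating it on a fixed measurable enumeration of $\xi^X$ that starts with $x_j$, we get $\varphi_j=\varphi(x_j,\Theta^X)$, where $\varphi$ does not depend on $j$. In the same way, $\psi_j=\psi(y_j,\Theta^Y)$. Now $\int\varphi^2\,\dd\cC=E[(F-F_\emptyset)^2]$ and $\int\psi^2\,\dd\cC=E[(G-G_\emptyset)^2]$, while
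\[
E[(F-F_\emptyset)(G-G_\emptyset)]=E\sum_j\sum_{J\ni j}\frac{E[F_JG_J|\cG]}{|J|}\le E\sum_j\varphi_j\psi_j=\int\varphi\psi\,\dd\cC.
\]
So the third correlation is at most $\Op(\cC)$.\qed

\begin{remark}\label{rem:free}
Let $Z$ be a L\'evy process. By the Mecke formula and the Cauchy--Schwarz inequality, $\Op(\cC)=\Op(\nu)$. Take $F$ and $G$ depending on the time interval $[0,T]$, and apply the above proof to $(Z_{nTt})_{t\le1}$. By exchangeability, $E[F|\cG]$ is also the conditional expectation of the average of the $n$ independent translates of $F$. Its variance is therefore at most $\Var(F)/n$, and the first position disappears as $n\to\infty$. Since $T$ is arbitrary, this proves \eqref{eq:CC} in every dimension.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:bridge}}
A L\'evy process on $[0,1]$ has the form \eqref{eq:EI}, and conditioning on $Z_1$ changes only the law of $(Z_1,(w_j)_j)$. This proves the first statement. For the second, $Z_1$ is constant under $P^z$, so $\Theta^X$ and $\Theta^Y$ may be replaced by $\xi^X$ and $\xi^Y$. Apply \eqref{eq:bridgemecke} with $n=1$. The map $(x,\xi^X)\mapsto(x,\xi^X+\delta_x)$ is injective, and so is its analogue for $Y$. Hence $\Op(\cC)=\Op(\cC_z)$.\qed

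\medskip
We shall also need the following finite-dimensional lower bounds.

\begin{lemma}\label{lem:npoint}
Assume that the densities $q_t$ are as in Corollary~\ref{cor:bridge} and that $q(z)>0$. Let $\varphi(x_1,\dots,x_n)$ and $\psi(y_1,\dots,y_n)$ belong to $L^2(M_n)$ and vanish whenever one of their arguments is $0$. Then
\[
\int\varphi\psi\,\dd M_n\le R(z)\,\|\varphi\|_{L^2(M_n)}\|\psi\|_{L^2(M_n)}.
\]
\end{lemma}
\begin{proof}
Take $F=\sum\varphi(x_{j_1},\dots,x_{j_n})h_1(U_{j_1})\cdots h_n(U_{j_n})$, summed over tuples of distinct indices, and define $G$ from $\psi$ in the same way. The products $h_1(U_{j_1})\cdots h_n(U_{j_n})$ are centred and orthonormal. By \eqref{eq:bridgemecke}, the variances and the covariance of $F$ and $G$ are the three integrals against $M_n$.
\end{proof}

\subsection{Examples}\label{sub:examples}
\begin{example}
For a Brownian bridge, only the term $\rho(\Sigma)$ can be non-zero. If $X=Y$ is a Poisson process conditioned to jump exactly once, the first two terms vanish and $\Op(\cC)=1$.
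\end{example}

\begin{example}
Let $Z$ be the sum of a planar Brownian motion, with unit variances and correlation $\rho\in(0,1)$, and of $n(N^1,N^2)$, where $N^1$ and $N^2$ are Poisson processes of rate $1$. Let the three processes be independent, and take $z=(n/2,n/2)$. The coordinates never jump together, so $\Op(\cC)=0$. Under $P^z$, the probability that $(N^1_1,N^2_1)=(i,j)$ is proportional to
\[
\frac1{i!\,j!}\exp\Big(-\frac{n^2}{2(1-\rho^2)}\big[(1-\rho)\big((i-\tfrac12)^2+(j-\tfrac12)^2\big)+\rho(i-j)^2\big]\Big).
\]
As $n\to\infty$, this law tends to the uniform law on $\{(0,0),(1,1)\}$. Hence $R(\Theta^X,\Theta^Y)\to1$, although the unconditioned process has coefficient $\rho$ for every $n$.
\end{example}

\section{Stable bridges}\label{sec:stable}
Until Subsection~\ref{sub:atom}, $Z$ is the process of Theorem~\ref{thm:stable}. We write
\[
a=\alpha/2,\qquad k=d_1/2,\qquad\theta=d/2\ge1,\qquad c=c_\alpha(d_1),\qquad z=(x^*,y^*),\qquad\zeta=|z|^2/2.
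\]
The letter $C$ denotes positive constants depending only on $\alpha,d_1,d_2$.

Under $P$, let $\eta=\sum_i\delta_{e_i}$, with $e_i=(t_i,s_i)$, be a Poisson process on $[0,1]\times(0,\infty)$ with intensity
\[
m(\dd e)=\frac a{\Gamma(1-a)}\,s^{-1-a}\,\dd t\,\dd s,\qquad e=(t,s).
\]
Put $S_t=\sum_{t_i\le t}s_i$ and $S=S_1$. Then $E[e^{-\lambda S}]=e^{-\lambda^a}$, so all negative moments of $S$ are finite. The process $Z$ is a standard Brownian motion evaluated at the times $S_t$. Comparing finite-dimensional densities gives the following construction of its bridge. First sample $\eta$ from the probability measure proportional to $W_\zeta(S)P$, where
\[
W_\zeta=W_\zeta(S)=S^{-\theta}e^{-\zeta/S}.
\]
Then take a Brownian bridge of duration $S$ from $0$ to $z$, and evaluate it at the times $S_t$. In particular, $X$ and $Y$ are conditionally independent given $\eta$. By \eqref{eq:submult} and symmetry, the upper bounds in Theorem~\ref{thm:stable} reduce to bounds on $R(X,\eta)$.

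Fix a bounded Lipschitz function $F$ of finitely many values of $X$. Such functions are dense in $L^2$. Let $X^\eta$ be the first component of the process constructed from $\eta$, and set
\[
g(\eta)=E[F(X^\eta)\,|\,\eta],\qquad \Var(F|\eta)=\Var(F(X^\eta)\,|\,\eta).
\]
From now on, expectations over $\eta$ are taken under $P$, and the weight $W_\zeta$ is written explicitly. When a point $e=(t,s)$ is added to a configuration of total mass $S$, we write $p=s/(S+s)$.

The plan is to verify \eqref{eq:criterion} by placing a Dirichlet form of $g$ between its two sides. One comparison is a Hardy inequality for a single jump. The other is a Poincar\'e inequality for $\eta$. For $z=0$ the two fit together with some room to spare, and this room is what allows $z\neq0$.

\subsection{A Hardy inequality with a boundary term}
Let $\eps=a/2$ and $b=k+\eps$. Let $G_\beta$ be a standard gamma variable of shape $\beta$, put $\overline\Gamma_\beta(r)=P(G_\beta>r)$, and define
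\[
\tau(r)=\Gamma(b)\,r^{-b}e^r\big(\overline\Gamma_{b+\eps}(r)-\overline\Gamma_b(r)\big),\qquad r>0.
\]

\begin{lemma}\label{lem:gamma}
The function $1/\tau$ is positive and concave, and $\tau(b)>(1-c)/a$.
\end{lemma}
The proof is in Appendix~\ref{app:gamma}.

\begin{lemma}\label{lem:hardy}
There exist $\kappa>1$ and $\eps_0\in(0,1]$, depending only on $a$ and $k$, with the following property. Let $\phi:\RR^{d_1}\to\RR$ be measurable, with $\phi(x)$ and $\phi(x)/|x|$ bounded. For $v\in\RR^{d_1}$, let $u(p)$ and $V(p)$ be the mean and the variance of $\phi$ under $N(pv,p\,\mathrm{Id})$. If $|v|^2T\le\eps_0$, then
\begin{equation}\label{eq:hardy}
\frac c{1-c}\int_0^TV(p)\,e^{|v|^2p/2}\frac{\dd p}{p^{1+a}}\ge\int_0^T\Big(1-\frac{|v|^2p}{1-c}\Big)u(p)^2\frac{\dd p}{p^{1+a}}+\frac\kappa a\,\frac{u(T)^2}{T^a}.
\end{equation}
\end{lemma}
\begin{proof}
By scaling, we may take $T=1$. Write $r=|x|^2/2$ and $\mu=E[G_k^\eps]=\Gamma(b)/\Gamma(k)$, and let $n_p$ be the density of $N(0,p\,\mathrm{Id})$. The density of $N(pv,p\,\mathrm{Id})$ is $e^{v\cdot x-|v|^2p/2}n_p(x)$. Under this law, $r/p$ is distributed as $G_{k+\Pi}$, where $\Pi$ is Poisson with mean $|v|^2p/2$. Since $\eps<k$, we have $E[G_{k+j}^\eps]\le2^j\mu$. So the mean of $r^\eps$ is at most $\mu p^\eps e^{|v|^2p/2}$. The Cauchy--Schwarz inequality with the weight $r^\eps$, as in the classical Hardy--Hilbert argument used in \cite{CC}, gives
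\begin{equation}\label{eq:schur}
u(p)^2\le\mu p^\eps\int\phi^2e^{v\cdot x}r^{-\eps}n_p\,\dd x.
\end{equation}
On the other hand, $(V(p)+u(p)^2)e^{|v|^2p/2}=\int\phi^2e^{v\cdot x}n_p\,\dd x$, and this is $O(p)$. For $j\in\{\eps,a\}$,
\[
\int_0^1n_p(x)\frac{\dd p}{p^{1+j}}=n_1(x)\,e^rr^{-k-j}\,\Gamma(k+j)\,\overline\Gamma_{k+j}(r).
\]
Since $c\,\Gamma(k+a)=\mu\Gamma(b)$, we deduce from \eqref{eq:schur} that
\begin{equation}\label{eq:remainder}
\int_0^1\Big(c\,(V+u^2)e^{|v|^2p/2}-u^2\Big)\frac{\dd p}{p^{1+a}}\ \ge\ \mathcal R:=\mu\int\phi^2e^{v\cdot x}r^{-\eps}\tau(r)\,n_1\,\dd x.
\end{equation}
A second application of the Cauchy--Schwarz inequality gives
\[
u(1)^2\le\mathcal R\cdot\frac1\mu\int e^{v\cdot x}\frac{r^\eps}{\tau(r)}\,n_1\,\dd x.
\]
At $v=0$, the factor multiplying $\mathcal R$ equals $E[1/\tau(G_b)]$. By Jensen's inequality and Lemma~\ref{lem:gamma}, it is at most $1/\tau(b)<a/(1-c)$. The factor is continuous in $v$, because $1/\tau$ grows at most linearly. Hence there exist $\kappa>1$ and $\eps_0\in(0,1]$ such that $\mathcal R\ge\kappa(1-c)u(1)^2/a$ for $|v|^2\le\eps_0$. Insert this in \eqref{eq:remainder} and use $ce^{|v|^2p/2}\le c+|v|^2p$.
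\end{proof}

\subsection{A lower bound for the conditional variance}
Set $\gamma=a+\theta$ and $K=\frac\theta a+\frac{(\kappa-1)\gamma}{2a}$. Fix a constant $M$ so large that
\[
\frac2M\le\eps_0,\qquad\frac2{M(1-c)}\le\min\Big(1,\frac{(\kappa-1)\gamma}{2a}\Big),
\]
and let $\sigma=M\zeta$. For a constant $c_1\in(0,1]$, define the birth rate
\[
\br_\zeta(S,s)=\begin{cases}
(1-p)^\theta(1+Kp),&S\ge\sigma,\\
\big(1-(\theta+2)\sigma s/S^2\big)_++c_11_{[\sigma,2\sigma]}(s),&S<\sigma,
\end{cases}
\]
and the Dirichlet form
\[
\cE_\zeta(f)=E\int W_\zeta(S)\,\br_\zeta(S,s)\,(D_ef)^2\,m(\dd e).
\]
For $\zeta=0$ only the first case occurs, and $W_0(S)\br_0(S,s)=W_0(S+s)(1+Kp)$.

\begin{proposition}\label{prop:energy}
One can choose $c_1$, depending only on $\alpha,d_1,d_2$, so that for every $z$ and every $F$ as above,
\[
\cE_\zeta(g)\le\frac c{1-c}\,E[W_\zeta\Var(F|\eta)].
\]
\end{proposition}
\begin{proof}
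\emph{Step 1: reduction to one jump.} Let $x_i$ be the jump of $X^\eta$ at $t_i$. We claim that
\begin{equation}\label{eq:frame}
\Var(F|\eta)\ge\sum_i(1-s_i/S)\Var\big(E[F|\eta,x_i]\,\big|\,\eta\big).
\end{equation}
This is a linearized Brascamp--Lieb inequality for Gaussian measures (compare \cite{Cou}), and we include the short proof. Identify the Gaussian space of the centred Brownian bridge with the functions of mean zero in $L^2([0,S];\RR^{d_1})$. Let $\pi_i$ be the orthogonal projection onto the span of the centred coordinates of $x_i$, and let $L_i=(S_{t_i-},S_{t_i}]$. For $h$ of mean zero,
\[
(1-s_i/S)\|\pi_ih\|^2=\frac1{s_i}\Big|\int_{L_i}h\Big|^2\le\int_{L_i}|h|^2.
\]
Hence $\sum_i(1-s_i/S)\pi_i\le\mathrm{Id}$. On the $n$-th Wiener chaos, conditioning on $x_i$ acts as $\pi_i^{\otimes n}\le\pi_i\otimes\mathrm{Id}^{\otimes(n-1)}$. This proves \eqref{eq:frame}.

Now add a point $e=(t,s)$ to $\eta$. The jump of $X^{\eta+\delta_e}$ at $t$ is $\sqrt S\,x$, where $x\sim N(pv,p\,\mathrm{Id})$ and $v=x^*/\sqrt S$. Given $x$, the rest of the Brownian bridge is a bridge of duration $S$ from $0$ to $x^*-\sqrt S\,x$. So, given $x$, the path has the law of $X^\eta+\sqrt S\,x\,(1_{[t,1]}-S_\cdot/S)$. The important point is that this law does not involve $s$. Put
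\[
\phi(x)=E\big[F\big(X^\eta+\sqrt S\,x\,(1_{[t,1]}-S_\cdot/S)\big)-F(X^\eta)\,\big|\,\eta\big].
\]
For fixed $\eta$ and $t$, this function satisfies the assumptions of Lemma~\ref{lem:hardy}, and $u(p)=D_eg(\eta)$. By \eqref{eq:frame} and the Mecke formula,
\[
E[W_\zeta\Var(F|\eta)]\ge E\int W_\zeta(S+s)(1-p)V(p)\,m(\dd e).
\]
Let $A=\zeta/S$, so that $|v|^2\le2A$. We have
\[
W_\zeta(S+s)=W_\zeta(S)(1-p)^\theta e^{Ap},\qquad s^{-1-a}\,\dd s=S^{-a}(1-p)^{a-1}p^{-1-a}\,\dd p.
\]
It therefore suffices to prove, for fixed $\eta$ and $t$, that
\begin{equation}\label{eq:onejump}
\frac c{1-c}\int_0^1V(p)\,e^{Ap}(1-p)^\gamma\frac{\dd p}{p^{1+a}}\ge\int_0^1\br_\zeta(S,s)\,u(p)^2(1-p)^{a-1}\frac{\dd p}{p^{1+a}}.
\end{equation}

\emph{Step 2: the case $S\ge\sigma$.} Here $|v|^2\le2/M\le\eps_0$. Integrate \eqref{eq:hardy} against $\gamma(1-T)^{\gamma-1}\,\dd T$ over $(0,1)$. The left side of \eqref{eq:onejump} is then seen to be at least
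\[
\int_0^1\Big[(1-p)\Big(1-\frac{|v|^2p}{1-c}\Big)+\frac{\kappa\gamma}a\,p\Big]u(p)^2(1-p)^{\gamma-1}\frac{\dd p}{p^{1+a}}.
\]
Since $\gamma/a-1=\theta/a$, the choice of $M$ makes the bracket at least $1+Kp$. This is \eqref{eq:onejump}.

\emph{Step 3: the case $S<\sigma$.} Let $T_0=S/(2\sigma)<1/2$. Then $|v|^2T_0\le\eps_0$ and $|v|^2/(1-c)\le\sigma/S$. Split the left side of \eqref{eq:onejump} at $T_0$ as $J_1+J_2$. Integrate \eqref{eq:hardy} against the measure $\gamma(1-T)^{\gamma-1}1_{T<T_0}\,\dd T+(1-T_0)^\gamma\delta_{T_0}$, keeping only the boundary term at $T_0$. This gives
\[
J_1\ge\int_0^{T_0}\Big(1-\frac{p\sigma}S\Big)(1-p)^{\theta+1}\,u(p)^2(1-p)^{a-1}\frac{\dd p}{p^{1+a}}+2^{-\gamma}u(T_0)^2.
\]
Since $p\le s/S$, the first summand of $\br_\zeta$ vanishes for $p\ge T_0$, and it is at most $(1-p\sigma/S)(1-p)^{\theta+1}$ for $p<T_0$. So the integral above accounts for that summand.

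For the second summand, note that $s\in[\sigma,2\sigma]$ implies $1/2\le p\le\bar p:=1-(3MA)^{-1}$. The Fisher information of the family $N(pv,p\,\mathrm{Id})$ is $k/p^2+|v|^2/p$. So the Cram\'er--Rao inequality gives $u'(p)^2\le(k/p^2+2A/p)V(p)$. By the Cauchy--Schwarz inequality,
\[
\sup_{T_0\le p\le\bar p}(u(p)-u(T_0))^2\le CJ_2\int_0^{\bar p}(kp^{a-1}+2Ap^a)(1-p)^{-\gamma}e^{-Ap}\,\dd p.
\]
The last integral is at most $2^\gamma(k/a+2)+(2k+2A)(3MA)^\gamma e^{-A/2}\le C$. Thus $u(p)^2\le C(J_2+u(T_0)^2)$ for $s\in[\sigma,2\sigma]$. Under the measure $(1-p)^{a-1}p^{-1-a}\,\dd p$, this range has mass $S^a\int_\sigma^{2\sigma}s^{-1-a}\,\dd s\le1/a$. Hence \eqref{eq:onejump} holds if $c_1$ is small enough.
\end{proof}

\subsection{A Poincar\'e inequality}
For $s_0\ge0$, write
\[
\mathcal V_{s_0}(f)=\inf_{y\in\RR}E[W_0(S+s_0)(f-y)^2].
\]

\begin{proposition}\label{prop:poincare}
Let $s_0\ge0$ and $E[W_0(S+s_0)f^2]<\infty$. Then
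\[
\mathcal V_{s_0}(f)+\frac a2\int\mathcal V_{s_0+s}(D_ef)\,m(\dd e)\le E\int W_0(S+s_0+s)\Big(1+\frac\theta a\,p\Big)(D_ef)^2\,m(\dd e).
\]
\end{proposition}
\begin{proof}
We may assume that the right side is finite. As in \cite[Proposition~21]{PY}, we write the polynomial tilt as a mixture of exponential tilts. Under $P_\lambda=e^{\lambda^a-\lambda S}P$, the process $\eta$ is Poisson with intensity $e^{-\lambda s}m(\dd e)$, and
\[
W_0(S+s_0)P=\int_0^\infty P_\lambda\,\Lambda_{s_0}(\dd\lambda),\qquad\Lambda_{s_0}(\dd\lambda)=\frac{\lambda^{\theta-1}}{\Gamma(\theta)}e^{-\lambda^a-\lambda s_0}\,\dd\lambda.
\]
The function $f$ lies in every $L^2(P_\lambda)$, and $\frac{\dd}{\dd\lambda}E_\lambda[f]=-\Cov_\lambda(f,S)$. In the variable $\log\lambda$, the negative log-density of $\Lambda_{s_0}$ has second derivative at least $a^2\lambda^a$. The one-dimensional Brascamp--Lieb inequality \cite{BL} states that $\Var(h)\le E[(h')^2/U'']$ under a density $e^{-U}$ with $U''>0$. It gives
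\begin{equation}\label{eq:BL}
\mathcal V_{s_0}(f)\le\int\Big(\Var_\lambda(f)+\frac{\Cov_\lambda(f,\lambda S)^2}{a^2\lambda^a}\Big)\Lambda_{s_0}(\dd\lambda).
\end{equation}
We estimate the covariance in two ways. First, $\Var_\lambda(\lambda S)=a(1-a)\lambda^a$, so \eqref{eq:BL} yields
\begin{equation}\label{eq:crude}
a\,\mathcal V_{s_0}(f)\le\int\Var_\lambda(f)\,\Lambda_{s_0}(\dd\lambda).
\end{equation}
Second, $S-E_\lambda[S]$ belongs to the first chaos, and $\int\lambda se^{-\lambda s}\,m(\dd e)=a\lambda^a$. Hence
\[
\Cov_\lambda(f,\lambda S)^2=\Big(\int\lambda sE_\lambda[D_ef]\,e^{-\lambda s}m(\dd e)\Big)^2\le a\lambda^a\int\lambda sE_\lambda[(D_ef)^2]\,e^{-\lambda s}m(\dd e).
\]
Combining this with \eqref{eq:BL} and \eqref{eq:poisson}, we get
\[
\mathcal V_{s_0}(f)+\frac12\iint\Var_\lambda(D_ef)\,\Lambda_{s_0+s}(\dd\lambda)\,m(\dd e)\le\iint\Big(1+\frac{\lambda s}a\Big)E_\lambda[(D_ef)^2]\,\Lambda_{s_0+s}(\dd\lambda)\,m(\dd e).
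\]
On the left, apply \eqref{eq:crude} to $D_ef$ with $s_0+s$ in place of $s_0$. On the right, use
\[
\int\lambda s\,P_\lambda\,\Lambda_{s_0+s}(\dd\lambda)=\frac{\theta s}{S+s_0+s}W_0(S+s_0+s)P\le\theta p\,W_0(S+s_0+s)P.\qedhere
\]
\end{proof}

Since $K>\theta/a$, Propositions~\ref{prop:energy} and~\ref{prop:poincare} already give \eqref{eq:criterion} for $z=0$. Thus $R(0)\le R_*$.

\subsection{Proof of Theorem~\ref{thm:stable} (i) and (iii)}
Here $q$ is positive, bounded and continuous, and $M_1(\dd w)$ is a constant multiple of $|w|^{-d-\alpha}q(z-w)\,\dd w$.

\emph{The bound $R(z)\ge R_*$.} Apply Lemma~\ref{lem:npoint} with $n=1$, $\varphi=|x|^\beta$ and $\psi=|y|^\beta$, and let $\beta\downarrow a$. The three integrals are finite and tend to infinity, while the contribution of any region $\{|w|>\delta\}$ stays bounded. In polar coordinates, their ratio therefore tends to the corresponding ratio of spherical averages at $\beta=a$. By homogeneity, this limit can be computed with independent standard Gaussian vectors $N_1\in\RR^{d_1}$ and $N_2\in\RR^{d_2}$. It equals
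\[
\frac{E|N_1|^a\,E|N_2|^a}{\sqrt{E|N_1|^{2a}\,E|N_2|^{2a}}}=R_*.
\]

\emph{The bound $R(z)<1$.} Let $\zeta>0$, and let $C_\zeta$ denote constants that may also depend on $\zeta$. By Proposition~\ref{prop:energy} and \eqref{eq:criterion}, it is enough to prove that
\begin{equation}\label{eq:gap}
\inf_yE[W_\zeta(g-y)^2]\le C_\zeta\cE_\zeta(g).
\end{equation}
Let $H=[0,1]\times[\sigma,2\sigma]$. Put $\hat g(\eta)=g(\eta)$ if $\eta(H)\ge1$. Otherwise, let $\hat g(\eta)$ be the $m$-average of $g(\eta+\delta_{e'})$ over $e'\in H$. On $H$ we have $\br_\zeta\ge\min(c_1,3^{-\theta})$, so $E[W_\zeta(g-\hat g)^2]\le C_\zeta\cE_\zeta(g)$. Also $W_\zeta(S)\le CW_0(S+\sigma)$, so it remains to bound $\mathcal V_\sigma(\hat g)$.

If $\eta(H)\ge1$, then $D_e\hat g=D_eg$. If $\eta(H)=0$, then $D_e\hat g(\eta)$ is the average over $e'\in H$ of
\[
D_eg(\eta+\delta_{e'})-1_H(e)\,D_{e'}g(\eta+\delta_e).
\]
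Proposition~\ref{prop:poincare}, Jensen's inequality and the Mecke formula now give
\[
\mathcal V_\sigma(\hat g)\le C_\zeta\,E\int1_{\eta(H)\ge1}W_0(S+s)(D_eg)^2\,m(\dd e)\le C_\zeta\cE_\zeta(g),
\]
where the last step uses $S\ge\sigma$ on $\{\eta(H)\ge1\}$. This proves \eqref{eq:gap}.

\emph{Proof of (iii).} Apply Lemma~\ref{lem:npoint} at the endpoint $\lambda z$, with $n=1$. Let $\varphi$ and $\psi$ be the indicators of $\{|x-\lambda x^*|\le\lambda|x^*|/2\}$ and $\{|y-\lambda y^*|\le\lambda|y^*|/2\}$. After the substitution $w=\lambda z-w'$, the measure $M_1$ is proportional to
\[
\big(|\lambda z|/|\lambda z-w'|\big)^{d+\alpha}q(w')\,\dd w'.
\]
On the supports of $\varphi$ and $\psi$, the first factor is bounded uniformly in $\lambda$. For fixed $w'$, this factor, $\varphi$ and $\psi$ all tend to $1$. By dominated convergence, the three integrals tend to $1$.\qed

\subsection{Proof of Theorem~\ref{thm:stable} (ii)}
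In view of (i), Proposition~\ref{prop:energy}, \eqref{eq:criterion} and \eqref{eq:submult}, it remains to prove the following statement.

\begin{proposition}\label{prop:perturb}
There exists $\zeta_0>0$ such that, for $0\le\zeta\le\zeta_0$ and every bounded measurable $g$,
\[
\inf_yE[W_\zeta(g-y)^2]\le\cE_\zeta(g).
\]
\end{proposition}

We need the constant $1$ exactly, so a comparison with $\zeta=0$ up to a factor $1+o(1)$ would not suffice. Instead we split off a linear statistic, for which the computation is explicit. The spare terms in Proposition~\ref{prop:poincare} then control the remainder. Let
\[
\cB_\zeta(f)=\cE_\zeta(f)-E[W_\zeta f^2],
\]
and let $\cB_\zeta(\cdot,\cdot)$ be the associated bilinear form. For $\psi\in L^2(m)$ supported in $\{s\le1\}$, put $\|\psi\|_*^2=\int s\psi^2\,\dd m$. Note that $\int s|\psi|\,\dd m\le C\|\psi\|_*$.

\begin{lemma}\label{lem:linear}
Let $0\le\zeta\le1$ and let $\psi$ be as above. Then $I(\psi)\in L^2(W_0P)$, $\cE_\zeta(I(\psi))<\infty$, and
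\begin{equation}\label{eq:lin1}
|E[W_0I(\psi)]|\le C\|\psi\|_*,\qquad|\cB_\zeta(I(\psi))-\cB_0(I(\psi))|\le C\zeta\|\psi\|_*^2.
\end{equation}
Moreover, there are random variables $\Xi_\zeta$ such that $\cB_\zeta(I(\psi),f)=E[W_\zeta\Xi_\zeta f]$ whenever $\cE_\zeta(f)+E[W_\zeta f^2]<\infty$, and
\begin{equation}\label{eq:lin2}
\|\Xi_0\|_{L^2(W_0P)}\le C\|\psi\|_*,\qquad\|\Xi_\zeta-\Xi_0\|_{L^2(W_0P)}\le C\zeta\|\psi\|_*.
\end{equation}
\end{lemma}
\begin{proof}
Define the death rate $\dr_\zeta(S,s)=W_\zeta(S)\br_\zeta(S,s)/W_\zeta(S+s)$, so that $\dr_0=1+Kp$. We have
\begin{equation}\label{eq:rates}
\br_\zeta+\dr_\zeta\le C,\qquad|\br_0-1|+|\dr_0-1|\le\frac{Cs}S,\qquad|\br_\zeta-\br_0|+|\dr_\zeta-\dr_0|\le\frac{C\zeta s}{S^2}.
\end{equation}
The second bound is immediate. For $S\ge\sigma$, the other two follow from $\br_\zeta=\br_0$ and $\dr_\zeta=\dr_0e^{-\zeta p/S}$. Let $S<\sigma$. If $\br_\zeta\ne0$, then either $s\le S$, in which case $W_\zeta(S)\le2^\theta W_\zeta(S+s)$, or $s\in[\sigma,2\sigma]$, in which case $W_\zeta(S)\le C\zeta^{-\theta}\le CW_\zeta(S+s)$. This gives the first bound, and also the third when $(\theta+2)\sigma s\ge S^2$. In the remaining case $s<S$, and all four rates are $1+O(\sigma s/S^2)$.

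Suppose first that $\psi$ vanishes for small $s$. The Mecke formula gives $E[W_0I(\psi)]=\int\psi\,E[D_eW_0]\,\dd m$ and
\[
E[W_\zeta I(\psi)^2]=\int\psi^2E[W_\zeta(S+s)]\,\dd m+\iint\psi(e)\psi(e')\,E[D_eD_{e'}W_\zeta]\,m(\dd e)\,m(\dd e').
\]
Since $D_eI(\psi)=\psi(e)$, it follows that
\[
\cB_\zeta(I(\psi))=\int\psi^2E[W_\zeta(S+s)(\dr_\zeta-1)]\,\dd m-\iint\psi(e)\psi(e')\,E[D_eD_{e'}W_\zeta]\,m(\dd e)\,m(\dd e').
\]
For $j=0,1,2$, the $j$-th derivatives in $S$ satisfy $|W_0^{(j)}|\le CS^{-\theta-j}$ and $|(W_\zeta-W_0)^{(j)}|\le C\zeta S^{-\theta-j-1}$. Together with \eqref{eq:rates} and the negative moments of $S$, this proves \eqref{eq:lin1}. It also shows that $E[W_0I(\psi)^2]+\cE_\zeta(I(\psi))\le C\|\psi\|_{L^2(m)}^2$.

The Mecke formula also gives $\cB_\zeta(I(\psi),f)=E[W_\zeta\Xi_\zeta f]$ with
\[
\Xi_\zeta=\sum_i(\dr_\zeta(S-s_i,s_i)-1)\psi(e_i)-\int(\br_\zeta(S,s)-1)\psi(e)\,m(\dd e).
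\]
For $j=1,2$, the Cauchy--Schwarz inequality, the Mecke formula and $\theta\ge1$ yield
\[
E\Big[W_0\Big(\sum_i\frac{s_i|\psi(e_i)|}{(S-s_i)^j}\Big)^2\Big]\le E\Big[S^{1-\theta}\sum_i\frac{s_i\psi(e_i)^2}{(S-s_i)^{2j}}\Big]\le E[S^{1-\theta-2j}]\,\|\psi\|_*^2.
\]
So \eqref{eq:lin2} follows from \eqref{eq:rates}. All these statements extend to general $\psi$ by approximation in $L^2(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perturb}]
We may assume that $\zeta>0$ and $\cE_\zeta(g)<\infty$. Let $\ell=\sqrt\zeta$, and take $\zeta$ so small that $\sigma\le\ell\le1$. Let $N=\#\{i:s_i>\ell\}$ and $\chi=1_{N\ge1}$. On $\{\chi=1\}$ we have $S>\ell$, and hence
\begin{equation}\label{eq:good}
\br_\zeta=\br_0,\qquad e^{-\ell}W_0\le W_\zeta\le W_0.
\end{equation}
The event $\Omega_0=\{S\le3,\ \max_is_i>1\}$ has positive probability and is contained in $\{\chi=1\}$. Define
\[
\bar\psi(e)=\frac{E[\chi W_0(S+s)D_eg]}{E[\chi W_0(S+s)]},\qquad\psi=\bar\psi\,1_{s\le1},\qquad h=g-I(\psi),\qquad\tilde g=I(\psi)+\chi h.
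\]
For $s\le1$ the denominator is bounded below, so Jensen's inequality gives $\|\psi\|_{L^2(m)}^2\le C\cE_\zeta(g)<\infty$. Adding a constant $y$ to $g$ leaves $\psi$ unchanged and adds $y\chi$ to $\tilde g$. We may thus assume that $E[W_0\tilde g]=0$, and we will show that $\cB_\zeta(g)\ge0$. Put
\[
\cN=\|\psi\|_*^2+\cE_\zeta(h)+E[W_\zeta h^2]<\infty,
\]
and let $\cE'$ be the part of $\cE_\zeta(h)$ coming from the event $\{\chi=0\}$. Below, $o(\cN)$ denotes a quantity bounded by $\cN$ times a function of $\zeta$ that tends to $0$ with $\zeta$ and does not depend on $g$.

\emph{Step 1: configurations with few large points.} We claim that
\begin{equation}\label{eq:few}
E[W_\zeta h^21_{N\le1}]\le C\ell^a\cN.
\end{equation}
Let $\varrho(S)=\max(\sigma,\min(S,\ell))\le\ell$. The set of $e$ with $\varrho(S)<s\le2\varrho(S)$ has $m$-measure at least $\ell^{-a}/C$, and $\br_\zeta\ge\min(c_1,3^{-\theta})$ on it. Multiply the inequality $h(\eta)^2\le2(D_eh)^2+2h(\eta+\delta_e)^2$ by $W_\zeta\br_\zeta1_{N\le1}$ and integrate over this set. By the Mecke formula and $\dr_\zeta\le C$,
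\[
\ell^{-a}E[W_\zeta h^21_{N\le1}]\le C\cE_\zeta(h)+CE\big[W_\zeta h^2\,\#\{i:N(\eta-\delta_{e_i})\le1,\ s_i>\varrho(S-s_i)\}\big].
\]
An index counted here has either $s_i>S/2$, or else $s_i>\ell$ and $N\le2$. There are at most three such indices, which proves \eqref{eq:few}.

\emph{Step 2: comparison with $\zeta=0$.} On $\{\chi=1\}$ we have $D_e(\chi h)=D_eh$. On $\{\chi=0\}$ we have $D_e(\chi h)=1_{s>\ell}\,h(\eta+\delta_e)$, and this contributes at most $(1+K)E[W_0h^21_{N=1}]$ to $\cE_0(\chi h)$. So \eqref{eq:good} and \eqref{eq:few} give
\begin{equation}\label{eq:compare}
\cE_0(\chi h)=\cE_\zeta(h)-\cE'+o(\cN),\qquad E[W_0\chi h^2]=E[W_\zeta h^2]+o(\cN).
\end{equation}
By Lemma~\ref{lem:linear}, the difference $\cB_\zeta(I(\psi),h)-\cB_0(I(\psi),\chi h)$ equals
\[
E[W_\zeta(\Xi_\zeta-\Xi_0)h]+E[W_\zeta\Xi_0(1-\chi)h]+E[(W_\zeta-W_0)\Xi_0\chi h].
\]
Each term is $o(\cN)$, by \eqref{eq:lin2}, \eqref{eq:few} and \eqref{eq:good}. Expanding both quadratic forms and using \eqref{eq:lin1} and \eqref{eq:compare}, we obtain
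\begin{equation}\label{eq:main}
\cB_\zeta(g)=\cB_0(\tilde g)+\cE'+o(\cN).
\end{equation}

\emph{Step 3: coercivity.} Apply Proposition~\ref{prop:poincare} to $\tilde g$ with $s_0=0$. Recall that $K>\theta/a$ and that $D_e\tilde g=D_eg$ on $\{\chi=1\}$. Since $\bar\psi(e)$ minimizes $y\mapsto E[\chi W_0(S+s)(D_eg-y)^2]$, we get
\[
E\int\chi W_0(S+s)\big[p\,(D_eg)^2+(D_eg-\bar\psi(e))^2\big]\,m(\dd e)\le C\cB_0(\tilde g).
\]
Consequently, $\int\bar\psi^2\,E[\chi W_0(S+s)p]\,\dd m\le C\cB_0(\tilde g)$. Now
\[
E[\chi W_0(S+s)p]\ge P(\Omega_0)\,s\,(s+3)^{-\theta-1}.
\]
The right side is at least $s/C$ for $s\le1$, and at least $E[W_0(S+s)]/C$ for $s>1$. Since $D_eh=(D_eg-\bar\psi)+\bar\psi1_{s>1}$, it follows that
\[
\|\psi\|_*^2+\cE_\zeta(h)-\cE'\le C\cB_0(\tilde g).
\]
Finally, $E[W_0\chi h]=-E[W_0I(\psi)]$. So Proposition~\ref{prop:poincare} and \eqref{eq:lin1} give $E[W_0\chi h^2]\le\cE_0(\chi h)+C\|\psi\|_*^2$. In view of \eqref{eq:compare}, we have shown that
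\[
\cN\le C\big(\cB_0(\tilde g)+\cE'\big)+o(\cN).
\]
With \eqref{eq:main}, this gives $\cB_\zeta(g)\ge\cN/C-o(\cN)$, which is non-negative for all sufficiently small $\zeta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:atom}}\label{sub:atom}
The process is non-degenerate, so it has bounded continuous densities. Its L\'evy measure is $\nu=\nu_1+\nu_2$, where $\nu_1$ has a density that is $O(|w|^{-2-\alpha})$, and $\nu_2$ is a positive multiple of the image of $|x|^{-1-\alpha}\,\dd x$ under $x\mapsto(x,x)$. The idea is that two large jumps which nearly cancel are almost always on the diagonal.

Apply Lemma~\ref{lem:npoint} with $n=2$, taking both $\varphi$ and $\psi$ to be the indicator of
\[
\{(u_1,u_2)\in\RR^2:L\le u_1\le L+1,\ |u_1+u_2|\le1\},
\]
and let $L\to\infty$. The part $\nu_2\otimes\nu_2$ of $\nu\otimes\nu$ contributes the same amount to all three integrals. Since $q$ is continuous and $q(z)>0$, this amount is at least a positive multiple of $L^{-2-2\alpha}$.

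Consider any other contribution to $\int\varphi^2\,\dd M_2$. Both jumps have $|x|\in[L-1,L+2]$, and one of them is governed by $\nu_1$. Integrating over that jump first, and using $\int q=1$, gives $O(L^{-2-\alpha})$. The other jump ranges over a set of $\nu$-measure $O(L^{-1-\alpha})$, because $X$ is itself $\alpha$-stable. So these contributions are $O(L^{-3-2\alpha})$. The same holds for $\int\psi^2\,\dd M_2$. Therefore $R(z)\ge1-O(1/L)$.\qed

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item Our proof gives no useful value of $r_0$ in Theorem~\ref{thm:stable}, and we have no closed form for $R(z)$ where it exceeds $R_*$. Is $R$ non-decreasing along rays, and what is the set $\{z:R(z)=R_*\}$?
\item For which spectral measures does the stable bridge from $0$ to $0$ have the same maximal correlation as the unconditioned process?
\end{enumerate}

\appendix

\section{Proof of Lemma~\ref{lem:gamma}}\label{app:gamma}
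Recall that $0<\eps<1/2$ and $b=k+\eps$, where $k\in\{\frac12,1,\frac32,\dots\}$. Put $\beta=b+\eps$ and $m_j=\Gamma(\beta+j)/\Gamma(b+j)$.

\emph{Concavity.} By its definition, $\tau$ solves $r\tau'+(b-r)\tau=1-r^\eps/m_0$. Let
\[
\omega(t)=t^\eps\int_0^1(1-y)^{\beta-1}e^{-ty}\,\dd y,\qquad
\tilde\tau(r)=\frac{\sin\pi\eps}{\pi m_0}\int_0^\infty\frac{\omega(t)}{r+t}\,\dd t.
\]
Then $t\omega'+(b+t)\omega=t^\eps$, and both $\omega$ and $t\omega'$ are $O(t^\eps/(1+t))$. The substitution $t=rt'$ shows that $r\tilde\tau'$ is given by the same integral as $\tilde\tau$, with $t\omega'$ in place of $\omega$. Hence
\[
r\tilde\tau'+(b-r)\tilde\tau=\frac{\sin\pi\eps}{\pi m_0}\int_0^\infty\Big(\frac{t^\eps}{r+t}-\omega(t)\Big)\dd t=\text{constant}-\frac{r^\eps}{m_0}.
\]
Multiply by $r^{b-1}e^{-r}$ and integrate. Since $r^be^{-r}\tilde\tau$ vanishes at $0$ and at $\infty$, the constant is $1$. Since $r^be^{-r}\tau$ also vanishes at $0$, we get $\tau=\tilde\tau>0$. The Cauchy--Schwarz inequality applied to the integral defining $\tilde\tau$ gives $2(\tau')^2\le\tau\tau''$. This says that $1/\tau$ is concave.

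\emph{The value at $b$.} By the product formula for the gamma function,
\[
c=\frac{\Gamma(b)^2}{\Gamma(b-\eps)\Gamma(b+\eps)}=\prod_{n\ge0}\Big(1-\frac{\eps^2}{(b+n)^2}\Big)\ge1-\sum_{n\ge0}\frac{\eps^2}{(b+n)^2}.
\]
So it suffices to prove that
\begin{equation}\label{eq:LU}
\frac{b\,\tau(b)}\eps>U(b):=\frac b2\sum_{n\ge0}\frac1{(b+n)^2}.
\end{equation}
The function $U$ is decreasing and convex, because $2U(b)=1+\int_0^\infty e^{-bt}\big(t/(1-e^{-t})\big)'\,\dd t$. Moreover,
\[
U(0.5)=\pi^2/8<1.24,\qquad U(0.7)\le0.35\,(0.7^{-2}+1.7^{-2}+2.2^{-1})<1.
\]
We use Kershaw's inequality \cite{Ker}:
\begin{equation}\label{eq:kershaw}
\Gamma(x+1)/\Gamma(x+s)>(x+s/2)^{1-s}\qquad\text{for }x>0,\ 0<s<1.
\end{equation}

The bound $e^{-ty}\ge(1-y)^t$ gives $\omega(t)\ge t^\eps/(\beta+t)$. By the convexity of $y\mapsto y^{\eps-1}$ and \eqref{eq:kershaw},
\[
\tau(b)\ge\frac{\beta^\eps-b^\eps}{m_0(\beta-b)}\ge\frac{\eps\,(b+\eps/2)^{\eps-1}}{m_0}>\frac\eps b.
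\]
This proves \eqref{eq:LU} for $b\ge0.7$.

If $b<0.7$, then $b=\frac12+\eps$ and $\eps<0.2$. The series $1-\overline\Gamma_b(r)=e^{-r}\sum_{n\ge0}r^{b+n}/\Gamma(b+n+1)$ gives
\[
\frac{b\,\tau(b)}\eps=\sum_{n\ge0}a_n\,\frac{1-b^\eps/m_{n+1}}\eps,\qquad a_n=\prod_{j=1}^n\frac b{b+j}.
\]
By \eqref{eq:kershaw} with $s=1-\eps$, we have $b^\eps/m_{n+1}<e^{-\eps l_n(\eps)}$, where
\[
l_n(\eps)=\log\frac{2n+2+3\eps}{1+2\eps}
\]
is positive, decreasing and convex. So all terms of the series are positive, and
\[
\frac{1-b^\eps/m_{n+1}}\eps\ge l_n(\eps)-\frac\eps2\,l_n(\eps)^2\ge l_n(0)+\eps\Big(l_n'(0)-\frac12l_n(0)^2\Big).
\]
By concavity, on $0\le\eps\le0.2$ we have $b/(b+1)\ge\frac13+0.39\eps$ and $b/(b+2)\ge\frac15+0.29\eps$. Keeping the terms $n=0,1,2$, we obtain
\[
\frac{b\,\tau(b)}\eps\ge(0.69-0.75\eps)+\Big(\frac13+0.39\eps\Big)(1.38-2.25\eps)+\Big(\frac1{15}+0.17\eps\Big)(1.79-3.2\eps).
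\]
The right side is concave in $\eps$. It exceeds $1.26$ at $\eps=0$ and $1.03$ at $\eps=0.2$. It therefore exceeds the convex function $U(\frac12+\eps)$ on the whole interval, and \eqref{eq:LU} follows.\qed

\end{document}
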